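\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\setlist[enumerate]{label=(\alph*),leftmargin=2em,itemsep=3pt}

\newcommand{\mc}{\mathcal}
\newcommand{\bh}{\mathbf h}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Fhat}{\widehat F}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\xrightarrow{\mathrm{dist}}}

\title[A short proof of the universality thresholds]
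{A short proof of the universality thresholds\\ for random profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and Lee proved three theorems on the convergence of the free profinite group of rank $n$ modulo $n+u$ random relations to the Liu--Wood measure. We give shorter proofs of all three at full strength, including the limit law in the critical window for words of fixed length. One elementary counting estimate replaces their entropy and compactness arguments. The return probability of a random word is controlled by two linear recursions, and the examples showing sharpness are convolutions of the Haar measures of two open subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Fix an integer $u\ge0$, and write $\Fhat_n$ for the free profinite group with basis $x_1,\ldots,x_n$. Independent random elements $r_{n,1},\ldots,r_{n,n+u}$ of $\Fhat_n$ define the random group
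$$
\mc G_{n,u}:=\Fhat_n/\langle\!\langle r_{n,1},\ldots,r_{n,n+u}\rangle\!\rangle,
$$
in which the double brackets stand for the closed normal closure. Let $\Sur(G,H)$ be the set of continuous surjections from $G$ to a finite group $H$. The numbers $\bE(\#\Sur(X,H))$ are the \emph{moments} of a random profinite group $X$. The topology underlying convergence in distribution is recalled in Section \ref{Sub22}.

\begin{thm}[{\cite[Theorem 1.1]{LW20}}]\label{thmLW}
For Haar-distributed relations, the law of $\mc G_{n,u}$ has a weak limit $\mu_u$, which is a probability measure.
\end{thm}

Liu and Wood asked which other relations lead to the same limit. The abelian version of this question concerns cokernels of random integer matrices, for which universality was proved by Wood \cite{Woo19} and by Nguyen and Wood \cite{NW22}. Jung and Lee \cite{JL26} recently treated three nonabelian models and found the sharp threshold in two of them. The purpose of this paper is to simplify the proofs of their theorems.

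\subsection{Main results}\label{Sub11}

Let $0<\epsilon\le1/2$. Call a probability measure on a profinite group \emph{$\epsilon$-coset-balanced} if no coset of a proper open subgroup has mass greater than $1-\epsilon$. In the first model, $r_{n,j}=Y_{n,j,1}\cdots Y_{n,j,m_{n,j}}$, and all the factors $Y_{n,j,l}$ are independent.

\begin{thm}[{\cite[Theorem 1.2]{JL26}}]\label{thmA}
Fix $0<\epsilon\le1/2$.
\begin{enumerate}
\item If all factors have $\epsilon$-coset-balanced laws and $\min_jm_{n,j}/\log n\to\infty$, then the moment of $\mc G_{n,u}$ at each finite group $H$ tends to $|H|^{-u}$, and $\mc G_{n,u}\dist\mu_u$.
\item Let $m_n$ be positive integers with $m_n/\log n\not\to\infty$. One can choose $\epsilon$-coset-balanced laws $\nu_n$ on $\Fhat_n$ so that $\mc G_{n,u}\dist\mu_u$ fails for relations of law $\nu_n^{*m_n}$.
\end{enumerate}
\end{thm}

In the second model, each relation is a word of $\ell_n$ independent letters, each uniform on $\{x_1^{\pm1},\ldots,x_n^{\pm1}\}$. Words are not reduced. Denote the quotient by $G_{n,u}$. For $s\in\bR$, let
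$$
\mc Y_{u,s}:=\Fhat_{Z}\amalg X_{u+Z},
$$
where $\amalg$ is the free profinite product, and $Z\sim\Pois(e^{-s})$ and $X_w\sim\mu_w$ ($w\ge0$) are independent.

\begin{thm}[{\cite[Theorem 1.3]{JL26}}]\label{thmB}
Write $\ell_n=\log n+s_n$.
\begin{enumerate}
\item For $G_{n,u}\dist\mu_u$ it is necessary and sufficient that $s_n\to\infty$ and that all but finitely many $\ell_n$ be odd.
\item Along any subsequence on which $\ell_n$ is odd and $s_n\to s\in\bR$, we have $G_{n,u}\dist\mc Y_{u,s}$.
\item When $s_n\to-\infty$, no subsequence of $G_{n,u}$ converges in distribution.
\item When $\ell_n$ is even, $\bZ/2\bZ$ is always a quotient of $G_{n,u}$.
\end{enumerate}
\end{thm}

In the third model, the $j$-th relation is the product of the powers $x_1^{\xi_{1,j}},\ldots,x_n^{\xi_{n,j}}$ in a uniformly random order. The integer exponents $\xi_{i,j}$ and the $n+u$ orders are all independent, and the law of $\xi_{i,j}$ may depend on $n$, $i$ and $j$. Denote the quotient by $G^{\ord}_{n,u}$.

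\begin{thm}[{\cite[Theorem 1.4]{JL26}}]\label{thmC}
For every prime $p$, let $\alpha_{n,p}\in(0,1/2]$ satisfy $n\alpha_{n,p}/\log n\to\infty$, and assume that $\bP(\xi_{i,j}\equiv a\bmod p)\le1-\alpha_{n,p}$ for all $i$, $j$ and $a$. Then the moment of $G^{\ord}_{n,u}$ at each finite group $H$ tends to $|H|^{-u}$, and $G^{\ord}_{n,u}\dist\mu_u$.
\end{thm}

The moment at $H$ is a sum over generating tuples in $H^n$. The difficulty in Theorems \ref{thmB} and \ref{thmC} comes from tuples that have only a few coordinates, say $k=\beta n$, outside a proper subgroup $K$. Our proofs differ from those of \cite{JL26} in three main ways.

First, we read $K$ off the tuple, as the subgroup generated by its frequent values. This leads to a single estimate, Proposition \ref{propCount}, which serves both models. It replaces the method of types, the compactness arguments and the two separate case analyses of \cite[Lemmas 2.4 and 4.6, Propositions 4.5, 5.4 and 5.6]{JL26}.

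Second, we allow an error $O(\beta)$ in the probability that a relation maps to the identity. Over all relations this costs a factor $C^k$, which does not affect the threshold. With this freedom, two linear recursions bound that probability, for a word of length $\ell$, by
$$
\frac1{|K|}\cdot\frac{1+(1-2\beta)^\ell}{2}+O(\beta)
$$
(Lemma \ref{lemRet}). The bound covers small and large $\ell\beta$ at once. Its main term is exact for $H=\bZ/2\bZ$ and $K=1$, so an arbitrary finite group is reduced to a binomial sum of the kind familiar from sparse binary linear systems \cite{Cal97,DPWZ14}.

Third, for Theorem \ref{thmA}(b) we convolve the Haar measures of two open subgroups that generate $\Fhat_n$. Such a law is automatically coset-balanced, so balance does not have to be carried through symmetrization, direct products and lifting.

Several ideas of \cite{JL26} are retained: the use of independent alternating quotients in Section \ref{Sec3}; the trace bound for odd lengths, the treatment of unused generators and the final deductions in Section \ref{Sec4}; and the decrease of the $\ell^2$-norm in Section \ref{Sec5}. We prove all of these steps here and assume no result of that paper. Sorting tuples by a subgroup that contains most coordinates is also the idea behind Wood's notion of depth \cite{Woo19}. Apart from textbook facts, our only input is Proposition \ref{propMom}, on which \cite{JL26} also relies.

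Section \ref{Sec2} contains the tools common to the three models. Sections \ref{Sec3}, \ref{Sec4} and \ref{Sec5} prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, and can be read independently of one another.

\section{Preliminaries}\label{Sec2}

\subsection{Notation and conventions}\label{Sub21}

\begin{itemize}[leftmargin=1.8em,itemsep=3pt]
\item The letter $H$ stands for a fixed finite group, $C_2:=\bZ/2\bZ$ and $[n]:=\{1,\ldots,n\}$. In asymptotic statements $n$ is large and tends to infinity, possibly along a subsequence. All estimates are uniform in the tuple $\bh\in H^n$ and in the index of the relation. The positive constants $c,C$ may change from line to line.

\item Functions and measures on $H$ are regarded as elements of the group algebra $\bR[H]$. Thus convolution is written as a product, and $g\in H$ is identified with the point mass at $g$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm. Multiplication by $g$ on either side preserves both norms, so multiplication by a probability measure increases neither. Right multiplication by $\nu$ has trace $|H|\nu(1)$.

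\item For $K\le H$, let $\pi_K$ be the uniform probability measure on $K$. The map $f\mapsto f\pi_K$ is the orthogonal projection onto the functions constant on the cosets $xK$. Its rank is $[H:K]$.

\item A tuple $\bh\in H^n$ defines a homomorphism $\Fhat_n\to H$ by $x_i\mapsto h_i$. Let $q_j(\bh)$ be the probability that it sends the $j$-th relation to $1$, and let $\mc A_{\bh}$ be the event that it sends every relation to $1$. Let $\Gen_n(H)$ be the set of tuples that generate $H$.
\end{itemize}

With this notation,
\begin{equation}\label{eqMom}
\#\Sur(\mc G_{n,u},H)=\sum_{\bh\in\Gen_n(H)}\mathbf 1_{\mc A_{\bh}},
\qquad \bP(\mc A_{\bh})=\prod_{j=1}^{n+u}q_j(\bh).
\end{equation}
In particular, $\bP(\mc A_{\bh})\sim|H|^{-n-u}$ whenever $q_j(\bh)=|H|^{-1}+o(1/n)$ for all $j$.

\subsection{Moments and convergence in distribution}\label{Sub22}

Given a finite set $\mc S$ of finite groups, consider the class of groups obtained from $\mc S$ by forming subgroups, quotients and finite products. Let $G^{\mc S}$ be the inverse limit of the continuous quotients of $G$ in this class. We work in the space $\mc P$ of isomorphism classes of profinite groups for which every $G^{\mc S}$ is finite. It contains all finitely generated profinite groups, and its topology is generated by the sets $\{G:G^{\mc S}\cong A\}$; see \cite[Sections 2 and 3]{LW20}.

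The function $\#\Sur(\,\cdot\,,H)$ is finite and locally constant on $\mc P$. Hence $\#\Sur(G_n,H)$ cannot tend to infinity in probability if $G_n$ converges in distribution.

\begin{prop}[{\cite[Lemma 4.1]{Lee24}, \cite[Corollary 2.22]{Woo22}}]\label{propMom}
Let $w\ge0$ be an integer. The moment of $\mu_w$ at $H$ is $|H|^{-w}$. If random groups $G_n\in\mc P$ satisfy $\bE(\#\Sur(G_n,H))\to|H|^{-w}$ for all finite $H$, then $G_n\dist\mu_w$.
\end{prop}

The second assertion rests on the work of Sawin \cite{Saw20}.

\subsection{Convolution estimates}\label{Sub23}

For $f\in\bR[H]$ and a nonempty set $S\subseteq H$, put $D_S(f):=\max_{s\in S}\|f-fs\|$. Part (a) below is the standard path argument (cf.\ \cite{DS93}). Part (b) is a form of Gorokhovsky's contraction estimate \cite[Lemma 3.5]{Gor26}.

\begin{lem}\label{lemConv}
Let $K\le H$ and $f\in\bR[H]$.
\begin{enumerate}
\item If $S$ generates $K$, then $\|f-f\pi_K\|\le D_K(f)\le|H|D_S(f)$.
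\item If $\nu$ is $\epsilon$-coset-balanced on $K$, then $\|f\|^2-\|f\nu\|^2\ge\epsilon|H|^{-4}D_K(f)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first inequality follows by averaging over $K$. For the second, write $g\in K$ as a product of at most $|H|$ elements of $S$ and use $\|f-fab\|\le\|f-fa\|+\|f-fb\|$.

(b) Pick $a\in K$ with $\nu(a)\ge1/|H|$, and let $B:=\{b\in K:\nu(b)\ge\epsilon/|H|\}$. Then $\nu(B)>1-\epsilon$, so $B$ lies in no coset of a proper subgroup of $K$. Hence $S:=Ba^{-1}$ generates $K$. Expanding the squares gives
$$
\|f\|^2-\|f\nu\|^2=\frac12\sum_{x,y}\nu(x)\nu(y)\|fx-fy\|^2
\ge\max_{b\in B}\nu(a)\nu(b)\|fa-fb\|^2\ge\frac{\epsilon}{|H|^2}D_S(f)^2,
$$
and (a) finishes the proof.
\end{proof}

\subsection{Frequent values and a counting estimate}\label{Sub24}

Put $\delta:=(\log n)^{-1/2}$, and let $\bh\in H^n$. An element of $H$ is \emph{frequent} if it occurs at least $\delta n$ times in $\bh$. Let $K=K(\bh)$ be the subgroup generated by the frequent elements. An index $i$ is \emph{stray} if $h_i\notin K$. If $k=k(\bh)$ denotes the number of stray indices, then
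$$
\beta:=k/n\le|H|\delta=o(1).
$$
We call $\bh$ \emph{regular} if every element of $K$ occurs at least $0.9\,n/|K|$ times in $\bh$. We use three sets of tuples:
\begin{itemize}[leftmargin=3.2em,itemsep=2pt]
\item[$\mc B_n$:] the regular tuples with $K=H$;
\item[$\mc R_n$:] the regular tuples with $k\ge1$;
\item[$\mc I_n$:] the tuples that are not regular.
\end{itemize}
A generating tuple with $k=0$ has $K=H$. Together with the law of large numbers, this gives
\begin{equation}\label{eqSplit}
\mc B_n\subseteq\Gen_n(H)\subseteq\mc B_n\cup\mc R_n\cup\mc I_n,
\qquad \#\mc B_n\sim\#\Gen_n(H)\sim|H|^n.
\end{equation}

\begin{prop}\label{propCount}
Let $L=L_n\ge\log n-O(1)$, and suppose that the functions $Q=Q_n:H^n\to[0,1]$ satisfy
\begin{align}
|K|\,Q(\bh)&\le1+o(1)&&(\bh\in H^n),\label{eqCrude}\\
|K|\,Q(\bh)&\le1-\frac{L\beta}{1+4L\beta}+O(\beta)&&(\bh\in\mc R_n).\label{eqFine}
\end{align}
Then
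$$
\sum_{\bh\in\mc I_n}Q(\bh)^{n-1}=o(1),\qquad
\sum_{\bh\in\mc R_n}k(\bh)^2Q(\bh)^{n-1}=O(ne^{-L})+o(1).
$$
\end{prop}

Since $\beta\ge1/n$ on $\mc R_n$, the term $O(\beta)$ absorbs any error of size $O(1/n)$. The weight $k^2$ and the exponent $n-1$ will be useful in the critical window.

\begin{proof}
It suffices to sum over the tuples with a given subgroup $K$.

Since $k\le|H|\delta n=o(n)$, the stray indices and their values can be chosen in $e^{o(n)}$ ways. If $\bh\in\mc I_n$, the other coordinates form a tuple in $K^{n-k}$ in which some element of $K$ occurs fewer than $0.95(n-k)/|K|$ times. By the Chernoff bound, there are at most $|K|^ne^{-cn}$ such tuples. As \eqref{eqCrude} gives $Q(\bh)^{n-1}\le|K|^{-n}e^{o(n)}$, the first sum is at most $e^{-cn+o(n)}$.

For $\bh\in\mc R_n$, put $\psi:=(1/L+4\beta)^{-1}$. The fraction in \eqref{eqFine} equals $k\psi/n$ and is at most $1/4$. So $1+x\le e^x$ gives $Q(\bh)^{n-1}\le|K|^{-n}C^ke^{-k\psi}$. At most $\binom nk|H|^k|K|^n$ tuples have $k$ stray indices, and $k^2\le4^k$. The second sum is therefore at most
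$$
\sum_{1\le k\le|H|\delta n}\frac{(Cne^{-\psi})^k}{k!}.
$$
If $\beta\le L^{-2}$, then $\psi\ge L-4$. These terms add up to at most $\exp(Cne^{4-L})-1=O(ne^{-L})$. If $\beta>L^{-2}$, then $\psi\ge1/(5\sqrt\beta)$, and $k!\ge(k/e)^k$ bounds the $k$-th term by
$$
\bigl(Ce\,\beta^{-1}e^{-1/(5\sqrt\beta)}\bigr)^k.
$$
The base tends to $0$ uniformly for $0<\beta\le|H|\delta$, so these terms add up to $o(1)$.
\end{proof}

\section{Coset-balanced products}\label{Sec3}

The examples for Theorem \ref{thmA}(b) come from two lemmas on pairs of subgroups.

\begin{lem}\label{lemTwo}
Let $\Gamma_1,\Gamma_2$ be closed subgroups that generate a profinite group $G$, and let $Y_1,Y_2$ be independent Haar-random elements of $\Gamma_1,\Gamma_2$. Then the law of $Y_1Y_2$ is $1/2$-coset-balanced.
\end{lem}

\begin{proof}
Let $W$ be a proper open subgroup and $g\in G$. Suppose that $\Gamma_2\not\le W$. Given $Y_1$, the condition $Y_1Y_2\in gW$ confines $Y_2$ to at most one coset of $\Gamma_2\cap W$, so it has probability at most $1/2$. If instead $\Gamma_2\le W$, the condition reads $Y_1\in gW$. This has probability at most $1/2$ because $\Gamma_1\not\le W$.
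\end{proof}

The speed at which such a law mixes is governed by the angle between the two spaces of invariant vectors, a point of view known from work on property (T) \cite{Kas11}. We make this angle small.

\begin{lem}\label{lemSlow}
Let $d\ge2$ and $\gamma:=(d/(d+2))^2$. The alternating group $H=A_{2d+2}$ is generated by two subgroups $K_1,K_2$ such that $\zeta:=\pi_{K_1}\pi_{K_2}$ satisfies $|H|\zeta^m(1)\ge1+\gamma^m$ for all $m\ge1$.
\end{lem}

\begin{proof}
Partition the $2d+2$ points as $\Omega_1\sqcup\Omega_2\sqcup\{a,b\}$ with $|\Omega_i|=d$, and let $K_i$ be the pointwise stabilizer of $\Omega_i$. The $3$-cycles $(a\ b\ x)$ generate $H$, and each lies in $K_1$ or $K_2$.

Let $\Pi_i$ be right multiplication by $\pi_{K_i}$, and put $\rho:=d/(2d+2)$. The function $f_i(g):=\mathbf 1_{\Omega_i}(g^{-1}(a))-\rho$ is fixed by $\Pi_i$ and is orthogonal to the constants. We have $\|f_i\|^2=|H|\rho(1-\rho)$ and $\langle f_1,f_2\rangle=-|H|\rho^2$. The operator $T:=\Pi_1\Pi_2\Pi_1$ is positive semidefinite, fixes the constants, and satisfies
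$$
\langle Tf_1,f_1\rangle=\|\Pi_2f_1\|^2\ge\frac{\langle f_1,f_2\rangle^2}{\|f_2\|^2}=\gamma\|f_1\|^2.
$$
Hence $|H|\zeta^m(1)=\Tr((\Pi_2\Pi_1)^m)=\Tr(T^m)\ge1+\gamma^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) Let $\bh\in\Gen_n(H)$ and $m:=m_{n,j}$. The images in $H$ of the factors of $r_{n,j}$ have $\epsilon$-coset-balanced laws $\eta_1,\ldots,\eta_m$. By Lemma \ref{lemConv}, $\|f\eta_l\|^2\le(1-\epsilon|H|^{-4})\|f\|^2$ whenever $f\pi_H=0$. Applying this $m$ times, starting from $f=1-\pi_H$, we get
$$
\bigl|q_j(\bh)-|H|^{-1}\bigr|\le\|\eta_1\cdots\eta_m-\pi_H\|\le(1-\epsilon|H|^{-4})^{m/2}=o(1/n).
$$
The claim follows from \eqref{eqMom}, \eqref{eqSplit} and Proposition \ref{propMom}.

(b) Along some subsequence, $m_n=O(\log n)$. Fix $d$ in Lemma \ref{lemSlow} so large that $n\gamma^{m_n}\to\infty$ along this subsequence. Among the surjections $\Fhat_n\to H$, choose one for each kernel that occurs. This gives $\varphi_1,\ldots,\varphi_M$ with $M\sim|H|^n/|\Aut(H)|$.

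By a lemma of Hall \cite{Hal36}, the map $\Phi:=(\varphi_1,\ldots,\varphi_M):\Fhat_n\to H^M$ is onto. Indeed, suppose that $(\varphi_1,\ldots,\varphi_i)$ is onto, with kernel $N$. As $H$ is nonabelian simple, every surjection $H^i\to H$ has the kernel of a coordinate projection. Thus $\varphi_{i+1}(N)\ne1$, so $\varphi_{i+1}(N)=H$ and the induction continues.

The subgroups $\Gamma_i:=\Phi^{-1}(K_i^M)$, $i=1,2$, therefore generate $\Fhat_n$. Let $\nu_n$ be the law given by Lemma \ref{lemTwo}; it is $\epsilon$-coset-balanced. (If $M=0$, it is Haar measure.) Under $\nu_n$, the coordinates of $\Phi$ are independent with law $\zeta$. So the number of $\varphi_i$ that send all relations to $1$ is binomial, with mean
$$
M\zeta^{m_n}(1)^{n+u}\ge c(1+\gamma^{m_n})^n\to\infty
$$
along the subsequence. There $\#\Sur(\mc G_{n,u},H)\to\infty$ in probability, which rules out convergence in distribution.
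\end{proof}

\section{Fixed-length words}\label{Sec4}

Fix an integer $w\ge0$, and write $G_{n,w}[\ell]$ for the group defined by $n+w$ random words of length $\ell=\ell_n$. Under the homomorphism given by a tuple $\bh\in H^N$, a random letter on $N$ generators has law
$$
\nu_{\bh}:=\frac1{2N}\sum_{i=1}^N(h_i+h_i^{-1}).
$$
A random word therefore maps to $1$ with probability $q(\bh):=\nu_{\bh}^\ell(1)$.

\subsection{Return probability estimates}\label{Sub41}

The first lemma is Doeblin's minorization argument, carried out relative to a subgroup.

\begin{lem}\label{lemRet}
Let $K\le H$, let $\nu\ge\frac45\pi_K$ be a probability measure on $H$, and put $\beta:=\nu(H\setminus K)$. For every $\ell\ge1$,
$$
\left|\nu^\ell(1)-\frac{\nu^\ell(K)}{|K|}\right|\le5^{-\ell}+2\beta,
\qquad
\nu^\ell(K)\le\frac{1+(1-2\beta)^\ell}2\le1-\frac{\ell\beta}{1+2\ell\beta}.
$$
\end{lem}

\begin{proof}
Write $\nu=\frac45\pi_K+\rho+\omega$, where $\omega$ is the restriction of $\nu$ to $H\setminus K$. Then $\rho\ge0$ has mass at most $1/5$, and it commutes with $\pi_K$ because it is supported on $K$. Since $\pi_K(1-\pi_K)=0$, the functions $d_t:=\nu^t(1-\pi_K)$ satisfy
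$$
d_{t+1}=d_t\rho+(\nu^t\omega-\nu^t\omega\pi_K).
$$
Both $\nu^t\omega$ and $\nu^t\omega\pi_K$ take values in $[0,\beta]$, so $\|d_{t+1}\|_\infty\le\frac15\|d_t\|_\infty+\beta$. Hence $|d_\ell(1)|\le5^{-\ell}+2\beta$, which is the first claim.

Put $p_t:=\nu^t(K)$. A step from a point of $K$ stays in $K$ with probability $1-\beta$. A step from any other point enters $K$ with probability at most $\beta$. Thus $p_{t+1}\le(1-\beta)p_t+\beta(1-p_t)$, that is,
$$
2p_{t+1}-1\le(1-2\beta)(2p_t-1).
$$
As $\beta\le1/5$, we may iterate to get $2p_\ell-1\le(1-2\beta)^\ell\le(1+2\ell\beta)^{-1}$.
\end{proof}

\begin{lem}\label{lemWords}
If $\ell$ is odd and $\ell\ge\log n-O(1)$, then $Q=q$ satisfies \eqref{eqCrude} and \eqref{eqFine} with $L=\ell$.
\end{lem}

\begin{proof}
A regular tuple has $\nu_{\bh}\ge0.9\,\pi_K$ and $\nu_{\bh}(H\setminus K)=\beta$. Since $5^{-\ell}=o(1/n)$, Lemma \ref{lemRet} gives \eqref{eqFine}.

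For any $\bh$, right multiplication by $\nu_{\bh}$ is self-adjoint with spectrum in $[-1,1]$. If $f\pi_K=0$, then Lemma \ref{lemConv}(a), applied to the set of frequent elements, gives
$$
\langle f-f\nu_{\bh},f\rangle=\frac1{2n}\sum_{i=1}^n\|f-fh_i\|^2\ge\theta\|f\|^2,
\qquad\theta:=\frac{\delta}{2|H|^2}.
$$
These $f$ form a subspace of codimension $[H:K]$, so at most $[H:K]$ eigenvalues exceed $1-\theta$. Because $\ell$ is odd, taking the trace of the $\ell$-th power gives $q(\bh)\le|K|^{-1}+(1-\theta)^\ell$. Now \eqref{eqCrude} follows from $\ell\delta\to\infty$.
\end{proof}

\subsection{Moment estimates}\label{Sub42}

Let $U$ be the number of generators that appear in none of the $n+w$ words, and let $\mc D$ be the event $U=0$. We write $(U)_r:=U(U-1)\cdots(U-r+1)$. Recall that if $\bE((U)_r)\to\lambda^r$ for all $r\ge1$, then $U\dist\Pois(\lambda)$ \cite[Theorem 1.22]{Bol01}. The next proposition treats the critical and supercritical ranges together.

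\begin{prop}\label{propCond}
Suppose that $\ell$ is odd and $\ell-\log n\to s\in\bR\cup\{\infty\}$, and put $\lambda:=e^{-s}\ge0$. Then $U\dist\Pois(\lambda)$, and the law of $G_{n,w}[\ell]$ conditioned on $\mc D$ converges to $\mu_w$.
\end{prop}

\begin{proof}
Let $\bh\in\mc B_n$ and fix $r\ge0$. A given set $J$ of $r$ generators is unused with probability $(1-r/n)^{\ell(n+w)}$. Conditioned on this, the relations are independent random words in the other generators. The tuple $\bh'$ obtained by deleting the coordinates in $J$ has $\nu_{\bh'}\ge\frac45\pi_H$, so Lemma \ref{lemRet} with $K=H$ gives $q(\bh')=|H|^{-1}+o(1/n)$. Summing over $J$, we obtain
$$
|H|^{n+w}\,\bE\bigl((U)_r\mathbf 1_{\mc A_{\bh}}\bigr)=(1+o(1))\,(n)_r(1-r/n)^{\ell(n+w)}\to\lambda^r,
$$
with the convention $0^0=1$. The case $r=0$ says that $\bP(\mc A_{\bh})\sim|H|^{-n-w}$. The other cases show that, for any choice of $\bh\in\mc B_n$ for each $n$, the law of $U$ given $\mc A_{\bh}$ tends to $\Pois(\lambda)$. Taking $H=1$ proves the first assertion. For general $H$, we get $\bP(\mc D\mid\mc A_{\bh})\to e^{-\lambda}$ uniformly on $\mc B_n$, and hence
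\begin{equation}\label{eqMain}
\sum_{\bh\in\mc B_n}\bP(\mc D\cap\mc A_{\bh})\to e^{-\lambda}|H|^{-w}.
\end{equation}

We claim that the corresponding sums over $\mc I_n$ and $\mc R_n$ tend to $0$. By Lemma \ref{lemWords}, Proposition \ref{propCount} applies. Since $\bP(\mc A_{\bh})\le q(\bh)^{n-1}$, it settles the sum over $\mc I_n$, and also the sum over $\mc R_n$ when $s=\infty$.

Let $s<\infty$ and $\bh\in\mc R_n$. On $\mc D$, some word contains a letter with stray index. If this word maps to $1$, it contains a second such letter, since otherwise its image would lie outside $K$. Choose the word and the two positions, and require the other words to map to $1$. The union bound and Proposition \ref{propCount} give
$$
\sum_{\bh\in\mc R_n}\bP(\mc D\cap\mc A_{\bh})
\le(n+w)\frac{\ell^2}{n^2}\sum_{\bh\in\mc R_n}k(\bh)^2q(\bh)^{n-1}=O(\ell^2/n)=o(1).
$$
This proves the claim. As $\bP(\mc D)\to e^{-\lambda}$, it follows from \eqref{eqMom}, \eqref{eqSplit} and \eqref{eqMain} that the moments conditioned on $\mc D$ tend to $|H|^{-w}$. Now apply Proposition \ref{propMom}.
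\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{Sub43}

\emph{Part (b) and sufficiency in (a).} Let $\ell_n$ be odd and $s_n\to s\in\bR\cup\{\infty\}$. Fix $r\ge0$. Given $U=r$, the group $G_{n,u}$ is distributed as $\Fhat_r\amalg G'$, where $G'$ is $G_{n-r,u+r}[\ell_n]$ conditioned to have no unused generator. By Proposition \ref{propCond}, $G'\dist X_{u+r}$.

The universal property of the free product gives $(\Fhat_r\amalg G)^{\mc S}\cong(\Fhat_r\amalg G^{\mc S})^{\mc S}$ for $G\in\mc P$. This group is finite and depends only on $G^{\mc S}$, so $G\mapsto\Fhat_r\amalg G$ is a continuous map from $\mc P$ to itself. Thus the law of $G_{n,u}$ given $U=r$ tends to that of $\Fhat_r\amalg X_{u+r}$. The integer-valued variable $U$ converges to $\Pois(e^{-s})$ in distribution, hence in total variation, so we may sum over $r$. The limit of $G_{n,u}$ is $\mc Y_{u,s}$ if $s$ is finite, and $X_u$ if $s=\infty$.

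\emph{Part (c).} Here $\bE(U)=n(1-1/n)^{\ell_n(n+u)}=e^{-s_n+o(1)}\to\infty$. Since $1-2/n\le(1-1/n)^2$, the events that two distinct generators are unused are negatively correlated, and so $\mathrm{Var}(U)\le\bE(U)$. By Chebyshev's inequality, $\#\Sur(G_{n,u},C_2)\ge2^U-1\to\infty$ in probability. This proves (c), and the argument applies equally along a subsequence.

\emph{Part (d).} Map every $x_i$ to the nontrivial element of $C_2$. All words of even length lie in the kernel.

\emph{Necessity in (a).} Put $N(G):=\#\Sur(G,C_2)$ and $a:=\bP(N(X_u)=0)$. If $a=0$, then $\bE(N(X_u))=2^{-u}\le1$ forces $N(X_u)=1$ almost surely. The moment of $X_u$ at $C_2^2$ would then vanish, contrary to Proposition \ref{propMom}. So $a>0$.

Suppose that $G_{n,u}\dist\mu_u$. Then $\bP(N(G_{n,u})=0)\to a$, and (d) shows that $\ell_n$ is eventually odd. By (c), no subsequence of $s_n$ tends to $-\infty$. If a subsequence tended to $s\in\bR$, then along it (b) would give $\bP(N(G_{n,u})=0)\to\bP(Z=0)\,a<a$. Hence $s_n\to\infty$. \qed

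\section{Words with balanced integer exponents}\label{Sec5}

Assume the hypotheses of Theorem \ref{thmC}. The moment at the trivial group is $1$, so let $H\ne1$ and $\alpha:=\min_{p\mid|H|}\alpha_{n,p}$. Fix $\bh\in H^n$ and $j\in[n+u]$, and let $\nu_i$ be the law of $h_i^{\xi_{i,j}}$. If $h_i^\xi$ lies in a given coset of a proper subgroup of $\langle h_i\rangle$, then $\xi$ is determined modulo some prime dividing $|H|$. So $\nu_i$ is $\alpha$-coset-balanced on $\langle h_i\rangle$.

Let $\sigma$ be a uniform permutation of $[n]$, and put
$$
f_t:=\nu_{\sigma(1)}\cdots\nu_{\sigma(t)},\qquad E_t:=\bE(\|f_t\|^2),\qquad a:=\frac{\alpha}{|H|^6n}.
$$
Then $1=E_0\ge E_1\ge\cdots\ge E_n$ and $q_j(\bh)=\bE(f_n(1))$.

\subsection{Return probability estimates}\label{Sub51}

We have $f_n=f_tf'$, where $f'$ has the same distribution as $f_{n-t}$. Since $f_n(1)=\sum_xf_t(x)f'(x^{-1})\le\frac12(\|f_t\|^2+\|f'\|^2)$,
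\begin{equation}\label{eqHalf}
q_j(\bh)\le E_t\qquad(t\le n/2).
\end{equation}
All our bounds on $E_t$ come from one inequality.

\begin{lem}\label{lemPacket}
Fix disjoint subsets of $[n]$, called \emph{packets}, such that for each packet $P$ the group $\langle h_i:i\in P\rangle$ has order at least $N$. Let $b_t$ be the number of packets that contain none of $\sigma(1),\ldots,\sigma(t)$. Then, with $x_+:=\max\{x,0\}$,
$$
E_t-E_{t+1}\ge a\,\bE\bigl(b_t(\|f_t\|^2-1/N)_+\bigr)\qquad(0\le t<n).
$$
If there are $2m$ packets, then $E_m\le1/N+e^{-am^2}$.
\end{lem}

\begin{proof}
Let $P$ be a packet, $\Gamma:=\langle h_i:i\in P\rangle$, and $f$ a probability measure on $H$. Then $\|f\pi_\Gamma\|^2\le\|\pi_\Gamma\|^2\le1/N$. The two parts of Lemma \ref{lemConv} give
$$
\sum_{i\in P}\bigl(\|f\|^2-\|f\nu_i\|^2\bigr)
\ge\frac{\alpha}{|H|^4}\sum_{i\in P}\|f-fh_i\|^2
\ge\frac{\alpha}{|H|^6}\|f-f\pi_\Gamma\|^2
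\ge an\,(\|f\|^2-1/N)_+.
$$
Given $\sigma(1),\ldots,\sigma(t)$, each remaining index equals $\sigma(t+1)$ with probability at least $1/n$, and no choice increases the norm. Taking $f=f_t$ and summing over the $b_t$ untouched packets proves the first claim.

With $2m$ packets, we have $b_t\ge m$ for $t<m$. Hence $E_{t+1}-1/N\le(1-am)(E_t-1/N)$ for these $t$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{Sub52}

We check the hypotheses of Proposition \ref{propCount} for $Q:=\max_jq_j$. Let $K$, $k$ and $\beta$ be as in Section \ref{Sub24}.

\emph{Step 1: arbitrary tuples.} Put $m:=\lfloor\delta n/2\rfloor$, and form $2m$ packets, each containing one occurrence of every frequent element. Then $am^2\ge c\alpha n/\log n\to\infty$. So \eqref{eqHalf} and Lemma \ref{lemPacket} with $N=|K|$ give \eqref{eqCrude}.

\emph{Step 2: regular tuples.} From now on, let $\bh$ be regular and $m:=\lfloor n/(8|H|^2)\rfloor$. Form $2m$ packets, each containing one occurrence of every element of $K$. Now $am^2/\log n\to\infty$, so
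\begin{equation}\label{eqEm}
E_m\le|K|^{-1}+o(n^{-2}).
\end{equation}
For $\bh\in\mc B_n$, this yields
$$
\bigl|q_j(\bh)-|H|^{-1}\bigr|^2\le\bE(\|f_n-\pi_H\|^2)=E_n-|H|^{-1}=o(n^{-2}).
$$
By \eqref{eqMom} and \eqref{eqSplit}, the set $\mc B_n$ contributes $|H|^{-u}+o(1)$ to the moment.

\emph{Step 3: stray indices.} Let $\bh\in\mc R_n$. As $k=o(n)$, we can form $k$ packets, each consisting of one stray index and one occurrence of every element of $K$. Each has at most $|H|$ indices, and we may take $N=2|K|$. For $t<2m$, the union bound gives $\bE(k-b_t)\le k|H|t/n\le k/(4|K|)$. Since $b_tx\ge kx-(k-b_t)$ for $0\le x\le1$, Lemma \ref{lemPacket} gives
$$
E_t-E_{t+1}\ge ak\Bigl(E_t-\frac3{4|K|}\Bigr)\ge ak\Bigl(E_{2m}-\frac3{4|K|}\Bigr).
$$
Put $L:=amn/4$, so that $amk=4L\beta$ and $L/\log n\to\infty$. Sum over $m\le t<2m$ and solve for $E_{2m}$. By \eqref{eqHalf} and \eqref{eqEm},
$$
|K|\,q_j(\bh)\le|K|E_{2m}\le\frac{|K|E_m+3L\beta}{1+4L\beta}\le1-\frac{L\beta}{1+4L\beta}+o(n^{-2}),
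$$
which gives \eqref{eqFine}.

Finally, $\bP(\mc A_{\bh})\le Q(\bh)^{n-1}$ and $ne^{-L}\to0$. By Proposition \ref{propCount}, the sets $\mc I_n$ and $\mc R_n$ contribute $o(1)$ to the moment. The moment therefore tends to $|H|^{-u}$, and Proposition \ref{propMom} gives $G^{\ord}_{n,u}\dist\mu_u$. \qed

\begin{thebibliography}{DPWZ14}

\bibitem[Bol01]{Bol01}
B. Bollob\'as, \emph{Random graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem[Cal97]{Cal97}
N. J. Calkin, \emph{Dependent sets of constant weight binary vectors}, Combin. Probab. Comput. \textbf{6} (1997), 263--271.

\bibitem[DPWZ14]{DPWZ14}
R. W. R. Darling, M. D. Penrose, A. R. Wade and S. L. Zabell, \emph{Rank deficiency in sparse random $\mathrm{GF}[2]$ matrices}, Electron. J. Probab. \textbf{19} (2014), no.~83, 1--36.

\bibitem[DS93]{DS93}
P. Diaconis and L. Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. \textbf{21} (1993), 2131--2156.

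\bibitem[Gor26]{Gor26}
E. Gorokhovsky, \emph{Time-inhomogeneous random walks on finite groups and cokernels of random integer block matrices}, arXiv:2405.11435.

\bibitem[Hal36]{Hal36}
P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. Oxford \textbf{7} (1936), 134--151.

\bibitem[JL26]{JL26}
J. Jung and J. Lee, \emph{Sharp universality thresholds for random profinite groups}, arXiv:2611.09477.

\bibitem[Kas11]{Kas11}
M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. \textbf{5} (2011), 445--477.

\bibitem[Lee24]{Lee24}
J. Lee, \emph{Mixed moments and the joint distribution of random groups}, J. Algebra \textbf{641} (2024), 49--84.

\bibitem[LW20]{LW20}
Y. Liu and M. M. Wood, \emph{The free group on $n$ generators modulo $n+u$ random relations as $n$ goes to infinity}, J. Reine Angew. Math. \textbf{762} (2020), 123--166.

\bibitem[NW22]{NW22}
H. H. Nguyen and M. M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. \textbf{228} (2022), 1--76.

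\bibitem[Saw20]{Saw20}
W. Sawin, \emph{Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem}, arXiv:2006.04934.

\bibitem[Woo19]{Woo19}
M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019), 383--398.

\bibitem[Woo22]{Woo22}
M. M. Wood, \emph{Probability theory for random groups arising in number theory}, Proc. Int. Cong. Math. 2022, Vol.~6, EMS Press, 4476--4508.

\end{thebibliography}

\end{document}
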